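# Rigidity and flexibility of trees of manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Świątkowski's recognition theorem for trees of manifolds to arbitrary families, under a weaker hypothesis which is also necessary in dimension 3. We classify all trees of 3-manifolds up to homeomorphism: they are determined by their prime summands, and they determine them. In every even dimension at least 6, classification by summands fails. Homotopy equivalent smooth oriented $2m$-manifolds with an $S^m\times S^m$ summand have homeomorphic trees, even when their rational Pontryagin classes differ.

## 1. Introduction

### Previous results

The tree of manifolds $\mathcal X(M)$ is an inverse limit of denser and denser connected sums of copies of $M$. It was introduced by Jakobsche [J] for oriented $M$, and by Stallings [St] for non-orientable PL manifolds. Jakobsche also proved a uniqueness theorem for countable oriented families. It requires every member to be attached directly and densely to every piece.

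Świątkowski [Ś1, Theorem 3.E.2] weakened this hypothesis for *finite* families. If every half-tree of a dense tree system of manifolds from $\{M_1,\dots,M_k\}$ contains every $M_i$, then the limit is $\mathcal X(M_1\#\cdots\#M_k)$.

In [Ś2] he used this theorem to identify boundaries of many Coxeter and hyperbolic groups. He also recorded there that classifying trees of manifolds up to homeomorphism is an open problem. To my knowledge, trees of equal dimension have been distinguished only by homotopical and shape invariants, such as Čech cohomology and the shape fundamental group. See [J, §11], [FG], and, for a recent application, [DLMR]. These two invariants do not separate the trees of the lens spaces $L(7,1)$ and $L(7,2)$.

### Definitions

The letters $M,N,P$ denote closed connected topological $n$-manifolds, $n\ge2$. We work in one of two settings.

* In the *oriented* setting, manifolds are oriented, and their homeomorphisms, sums and pinches respect orientations.
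* In the *non-orientable* setting, orientations are ignored, and the family or tower under discussion contains a non-orientable manifold.

Homeomorphisms between limit spaces are always unrestricted.

Write $P\mid M$ if $P$ is a connected summand of $M$. Write $kM$ for the $k$-fold connected sum, and $P^\circ$ for $P$ minus the interior of a collared disc. A *class* is a nonempty set of homeomorphism types closed under sums and summands. Let $\langle\mathcal N\rangle$ be the class generated by a family $\mathcal N$. Let $-\mathcal S$ denote $\mathcal S$ with all orientations reversed.

A *pinch* $M'\to M$ is a continuous surjection that is one-to-one over the complement of a finite set of *singular values*. A *tower* is an inverse sequence $M_0\leftarrow M_1\leftarrow\cdots$ of pinches. Its *summand set* consists of all summands of all the $M_i$.

A collared disc $D\subset M_i$ is *admissible* if $\partial D$ misses the singular values of all the maps $M_j\to M_i$. Let $M_j[D]$ be the preimage of $D$ in $M_j$, capped with a disc. The tower is *saturated* if, for every admissible $D$ and every $P$ in the summand set, $P\mid M_j[D]$ for some $j$.

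### Results

**Theorem A (recognition).**

1. Every class $\mathcal S$ is the summand set of a saturated tower. All such towers have homeomorphic limits, denoted $\mathcal X(\mathcal S)$.
2. Let $\mathcal N$ be any family, finite or infinite. Consider a dense tree system, in the sense of [Ś1], with vertex manifolds $M_t\in\mathcal N$. Suppose that

   $(*)$ for each $P\in\mathcal N$, every half-tree contains a finite subtree $F$ with $P\mid \#_{t\in F}M_t$.

   Then its limit is $\mathcal X(\langle\mathcal N\rangle)$.

In particular $\mathcal X(M)=\mathcal X(\langle M\rangle)$, and part 2 contains Świątkowski's theorem.

**Theorem B (rigidity).**

1. Let $n=3$. The limit of a tower is homeomorphic to $\mathcal X(\mathcal S)$ if and only if the tower is saturated and has summand set $\pm\mathcal S$. Consequently $(*)$ is also necessary in Theorem A(2).
2. For oriented 3-manifolds, $\mathcal X(M)\cong\mathcal X(N)$ if and only if $M$ has the same set of oriented prime summands as $N$ or as $-N$. For non-orientable 3-manifolds, the criterion is equality of the sets of prime summands, with the two $S^2$-bundles over $S^1$ identified. No space occurs in both settings.
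3. For classes of simply connected oriented 4-manifolds, $\mathcal X(\mathcal S)\cong\mathcal X(\mathcal S')$ if and only if $\mathcal S'=\pm\mathcal S$.

Thus trees of lens spaces are homeomorphic only when the lens spaces are.

By [Ś2, Theorem 2], a Coxeter system whose nerve triangulates a closed 3-manifold $M$ has boundary $\mathcal X(M\#-M)$ if $M$ is orientable, and $\mathcal X(M)$ otherwise. Theorem B therefore classifies these boundaries by the orientability and the set of unoriented prime summands of the nerve.

For the last theorem let $m\ge2$ and $H=S^m\times S^m$. For smooth oriented $2m$-manifolds, write $M\preceq N$ if some $kM$, $k\ge1$, is orientation-preservingly homotopy equivalent to a smooth manifold in $\langle N\rangle$.

**Theorem C (flexibility).** Let $M,N$ be smooth oriented $2m$-manifolds with $H\in\langle M\rangle\cap\langle N\rangle$.

1. If $M\preceq N\preceq M$, then $\mathcal X(M)\cong\mathcal X(N)$. In particular this holds when $M$ and $N$ are homotopy equivalent, whatever their fundamental group.
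2. If $m\ge3$ and $M,N$ are $(m-1)$-connected, the converse holds after possibly reversing the orientation of $N$.
3. For every $m\ge3$ there are such $M,N$ with $\mathcal X(M)\cong\mathcal X(N)$, where $M$ is stably parallelizable and $p_1(N)\ne0$ rationally. For these, $\langle N\rangle\neq\pm\langle M\rangle$.

The main new assertions are the necessity statements of Theorem B, and Theorem C. The sufficiency in B(2) can also be deduced from [Ś1, §3.A]. We do not obtain a classification of all trees in dimensions at least 4.

## 2. Proof of Theorem A

We use two standard consequences of the annulus and stable homeomorphism theorems. Connected sums are well defined in the oriented setting, and also whenever one summand is non-orientable. A homeomorphism of $\partial P^\circ$ extends over $P^\circ$ if it preserves orientation or if $P$ is non-orientable.

For a pinch $M'\to M$, capping the preimage of a small disc around a singular value gives the *local summand* there. The manifold $M'$ is the sum of $M$ and the local summands. Conversely, if $M\mid M'$, collapsing the complementary summand gives a pinch $M'\to M$. Compositions of pinches are pinches.

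It follows that $M_j[D]\mid M_{j'}[D]$ for $j\le j'$. Also, if $\operatorname{int}D$ contains disjoint admissible discs $D_a$, then the sum of the $M_j[D_a]$ divides $M_j[D]$. Every point has arbitrarily small admissible disc neighbourhoods, since there are only countably many singular values.

The first lemma is a form of Brown's approximation theorem [Br].

**Lemma 1.** Let $Z_k$ be compact metric spaces. Let $u_k:Z_{k+1}\to Z_k$ and $p_k:Z_{k+2}\to Z_k$ be 1-Lipschitz maps with $d(p_k,u_ku_{k+1})\le2^{-k}$. Then
$$\varprojlim(Z_{2k},p_{2k})\cong\varprojlim(Z_{2k+1},p_{2k+1}).$$

*Proof.* Consider two sequences $a_k,b_k$ of 1-Lipschitz bonding maps on the same compacta, with summable distances $\epsilon_k=d(a_k,b_k)$. For an $a$-thread $x$ put
$$\Phi(x)_l=\lim_{k\to\infty}b_l\cdots b_{k-1}(x_k).$$
The convergence is uniform, $\Phi(x)$ is a $b$-thread, and $d(\Phi(x)_l,x_l)\le\sum_{k\ge l}\epsilon_k$. Define $\Psi$ symmetrically. For every $k\ge l$,
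$$d(\Psi\Phi(x)_l,x_l)\le d(\Psi\Phi(x)_k,x_k)\le2\sum_{i\ge k}\epsilon_i .$$
Hence $\Psi\Phi$ is the identity, and likewise $\Phi\Psi$. So both limits in the statement are homeomorphic to $\varprojlim(Z_k,u_k)$. ∎

In our inductive constructions the Lipschitz condition is automatic. When $Z_k$ is constructed, we add to its metric the pullbacks of the earlier metrics under the maps leaving $Z_k$.

**Lemma 2.** Let $(M_i)$ be saturated with summand set $\mathcal S$. Let $f:N\to M_i$ be a pinch with $N\in\mathcal S$, and let $\epsilon>0$. For all large $j$ there is a pinch $g:M_j\to N$ such that $fg$ is $\epsilon$-close to the bonding map $p:M_j\to M_i$.

*Proof.* Surround the singular values of $f$ by disjoint admissible discs $D$ of diameter less than $\epsilon$. Each $f^{-1}(D)$ is a copy of $P_D^\circ$ with $P_D\in\mathcal S$. For large $j$ we have $P_D\mid M_j[D]$ for every $D$. In the non-orientable setting we may also assume that every $M_j[D]$ is non-orientable.

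Put $g=f^{-1}p$ over the complement of the interiors of the discs. Collapsing a summand gives a map $p^{-1}(D)\to f^{-1}(D)$ that is one-to-one except over one interior point. Precompose it with a homeomorphism of $p^{-1}(D)$ so that it agrees with $f^{-1}p$ on the boundary. This defines the pinch $g$, and $fg$ differs from $p$ only within the discs. ∎

*Proof of A(1).* A class is countable [CK], say $\mathcal S=\{P_1,P_2,\dots\}$. Start with a sphere, and keep all bonding maps 1-Lipschitz. At stage $k$, insert the local summand $P_1\#\cdots\#P_k$ at each point of a finite $2^{-k}$-dense set. This gives a saturated tower with summand set $\mathcal S$.

Let $(M_i)$ and $(N_j)$ be any two such towers. Choose a pinch $u_0$ from some $Z_1=N_j$ to $Z_0=M_0$. Apply Lemma 2 alternately to the two towers. This gives the data of Lemma 1, in which the even and odd sequences are cofinal subsequences of the two towers. ∎

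*Proof of A(2).* By [Ś1, Proposition 1.D.1 and Lemma 1.D.2.2], the limit is $\varprojlim K_F^*$ over an exhausting sequence of finite subtrees $F$, where $K^*_F\cong\#_{t\in F}M_t$. Each half-tree adjacent to $F$ projects to one point of $K_F^*$, and these points are dense. For $F'\supset F$, the bonding map is a pinch. Its local summand at such a point is the sum of the $M_t$ over the part of $F'$ in that half-tree.

An admissible disc contains infinitely many of these points. By $(*)$, any finite sum of members of $\mathcal N$ therefore divides the capped preimage of the disc at a late stage. (In the non-orientable setting, include a non-orientable summand, so that the gluings do not matter.) The tower is thus saturated, with summand set $\langle\mathcal N\rangle$. ∎

## 3. Proof of Theorem B

The idea is to carry a Heegaard diagram across an arbitrary homeomorphism of limits. We use Dehn's lemma and the loop theorem. We also use the sphere theorem in the following form [He, Chapter 4]: given a proper $\pi_1$-invariant subgroup of $\pi_2$ of a 3-manifold, some embedded sphere, or some double cover of an embedded projective plane, lies outside it.

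**Proposition 3.** Let $(M_i)$ and $(N_j)$ be 3-dimensional towers whose limits are identified with one space $X$, with projections $\mu_i$ and $\rho_j$. Put $P=M_0$ and let $x_0\in P$. For all large $j$, the manifold $N_j$ contains a collared copy $\Pi$ of $P^\circ$ such that $x_0\notin\mu_0(\rho_j^{-1}\Pi)$.

If both towers are oriented and determine the same generator of $\check H^3(X)\cong\mathbb Z$, the embedding of $P^\circ$ preserves orientation.

*Proof.* Give the manifolds smooth structures. Homology has $\mathbb Z/2$ coefficients unless stated otherwise.

**Step 0: approximations.** Choose a Heegaard splitting $P=P_-\cup_\Sigma P_+$ with $\chi(\Sigma)\le-4$. The handlebodies may be non-orientable. Choose a bicollar $\Sigma\times[-2,2]$ and complete systems of meridian discs, vertical in the bicollar. Arrange that the bicollar and the discs miss a closed ball $B$ around $x_0$. Extend the collar coordinate to $t:P\to[-2,2]$ by the constant values $\pm2$ on the rest of $P_\pm$.

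Take $\epsilon$ so small that:

* $t$ differs by less than $1/4$ at $3\epsilon$-close points;
* $B$ contains the $\epsilon$-ball about $x_0$, and is more than $3\epsilon$ away from the bicollar and the discs;
* a map $2\epsilon$-close to $x\mapsto(x,s)$, where $|s|\le1$, projects to a self-map of $\Sigma$ homotopic to the identity.

A map from $X$ to a compact manifold can be uniformly approximated by maps factoring through any sufficiently late term of either tower. So for large $j$ we can choose $f:N=N_j\to P$ with $d(f\rho_j,\mu_0)<\epsilon$. Choose $\eta$ such that $\eta$-close maps into $N$ are joined by a homotopy whose tracks have $f$-images of diameter less than $\epsilon$.

Next choose $g:M_i\to N$ with $g\mu_i$ very close to $\rho_j$. Then choose $h:N_k\to M_i$ with $h\rho_k$ very close to $\mu_i$. Let $p:M_i\to P$ and $q:N_k\to N$ be the bonding maps. Since the projections are onto, we can arrange
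$$d(fg,p)<2\epsilon,\qquad d(gh,q)<\eta .$$
Away from the singular values of $q$, put $h_0=hq^{-1}$. Then $gh_0$ is $\eta$-close to the inclusion, and $d(ph_0,f)<3\epsilon$.

The map $g$ has odd degree, because $gh\simeq q$. Under the orientation hypothesis it has degree $+1$, because $g\mu_i\simeq\rho_j$.

Define open subsets of $N$ by
$$O_-=\{tf<1\},\qquad O_+=\{tf>-1\},\qquad U=O_-\cap O_+ .$$
Let $r:U\to\Sigma$ be $f$ followed by the collar projection. Choose an interval $J\subset(-\frac14,\frac14)$, with midpoint $s$, such that $\Sigma\times J$ contains no singular value of $p$. Put
$$\sigma:\Sigma\to U,\qquad \sigma(x)=gp^{-1}(x,s).$$
Then $r\sigma\simeq\mathrm{id}$. Let $U_0$ be the component of $U$ containing $\sigma(\Sigma)$, and put $G=\sigma_*\pi_1\Sigma\subset\pi_1U_0$. The homomorphism $r_*$ maps $G$ isomorphically onto $\pi_1\Sigma$.

Let $z\in H_2(U)$ be the Mayer–Vietoris boundary of $[N]$ for the cover $\{O_-,O_+\}$. The map $g$ sends the two sides of $p^{-1}(\Sigma\times\{s\})$ into $O_-$ and $O_+$. Hence
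$$z=\sigma_*[\Sigma],\qquad r_*z=[\Sigma].\tag{1}$$
Under the orientation hypothesis, (1) holds integrally, with $\Sigma$ oriented as $\partial P_-$.

Call a closed surface $S\subset U$ a *wall* if it splits $N$ into compact submanifolds $N_-\subset O_-$ and $N_+\subset O_+$ with common boundary $S$. An embedded closed surface in $U$ is a wall exactly when it represents $z$. Indeed, if it represents $z$, we can write the fundamental cycle of a fine triangulation as $c_-+c_+$, with $c_\pm$ in $O_\pm$ and $\partial c_-=S$. These mod 2 chains are complementary unions of tetrahedra. The converse is the definition of $z$.

**Step 1: there is a wall each of whose components lies in $U_0$, is $\pi_1$-injective there, and has fundamental group conjugate into $G$.**

Remove from $N$ disjoint open balls around the singular values of $q$, so small that $tf$ varies by less than $1/4$ on each. Call the remainder $N^0$. Approximate $tph_0$ on $N^0$ by a smooth function $\tau$, with error less than half the length of $J$. Arrange that $s$ is a regular value of $\tau$ and of $\tau|\partial N^0$.

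Put $S^0=\tau^{-1}(s)$. Then $h_0(S^0)\subset p^{-1}(\Sigma\times J)$. The inclusion of $S^0$ is homotopic in $U$ to $gh_0$, and hence to a map that factors through $\sigma$.

Cap the boundary circles of $S^0$ by disjoint discs in the removed balls, obtaining a closed surface $S$. These discs cut each ball into regions, one for each region of its boundary sphere. So the splitting $\{\tau\le s\}\cup\{\tau\ge s\}$ extends over the balls. On its two parts we have $tf<3/4$ and $tf>-3/4$ respectively, so $S$ is a wall. Capping adds no generators to fundamental groups. Thus the image of the group of each component is conjugate into $G$.

If some component is not $\pi_1$-injective in $U$, the loop theorem gives a compression of $S$ in $U$. Compression preserves the homology class and the property of the images just proved. It decreases $\sum(2-\chi(S_a))^2$, summed over the components $S_a$. The process therefore ends with the required wall.

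**Step 2: one component has group conjugate to $G$.**

By (1), some component $\Sigma'$ maps to $\Sigma$ with odd degree under $r$. It is not a sphere, since $\Sigma$ is aspherical. It is not a projective plane, since $G$ is torsion-free. As $r|\Sigma'$ is $\pi_1$-injective, it is homotopic to a covering with an odd number $d$ of sheets. After conjugation, $G'=\pi_1\Sigma'$ has index $d$ in $G$.

Lift $\Sigma'$ homeomorphically to the cover $\widehat U\to U_0$ with group $G$. Mod 2 intersection with this two-sided lift defines a homomorphism $G\to\mathbb Z/2$. It vanishes on the odd-index subgroup $G'$, so it is zero, and the lift separates $\widehat U$.

Thus $G=G_1*_{G'}G_2$. The edge group of an amalgam has infinite index if it is proper in both factors. Hence one side $Y$ has $\pi_1Y=G$.

By Poincaré–Lefschetz duality, the kernel of $H_1(\Sigma')\to H_1(Y)$ is isotropic for the intersection form. Therefore $\dim H_1(\Sigma')\le2\dim H_1(\Sigma)$, that is,
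$$2+d|\chi(\Sigma)|\le4+2|\chi(\Sigma)| .$$
Since $|\chi(\Sigma)|\ge4$ and $d$ is odd, $d=1$.

So there is a homeomorphism $\theta:\Sigma\to\Sigma'$ with $r\theta\simeq\mathrm{id}$. Because $r_*|G$ is an isomorphism, $\theta$ and $\sigma$ induce conjugate homomorphisms to $\pi_1U_0$.

**Step 3: some wall consists of $\Sigma'$ and spheres.**

After a homotopy, $\sigma$ agrees with $\theta$ outside a disc of $\Sigma$. Hence $z+[\Sigma']$ lies in the mod 2 Hurewicz image of $\pi_2U_0$.

Consider the elements of $\pi_2U_0$ whose mod 2 class is a sum of classes of embedded spheres. They form a $\pi_1$-invariant subgroup. It contains all embedded spheres, and also all double covers of projective planes, since these have class zero. By the sphere theorem it is all of $\pi_2U_0$. So $z+[\Sigma']$ is a sum of classes of embedded spheres.

Add these spheres to $\Sigma'$ one at a time, in general position. Each intersection circle bounds a disc in the surfaces already present, because they are $\pi_1$-injective. Surgery on the new sphere along innermost such discs removes the intersections. It replaces the sphere by disjoint spheres with the same total class.

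We obtain a wall $S$ consisting of $\Sigma'$ and spheres. Let $N_\pm$ be its sides.

**Step 4: the meridian discs.**

Let $\alpha\subset\Sigma$ be one of the chosen meridians of $P_-$. The curve $\alpha\times\{s\}$ bounds a disc in $\{t\le s\}$ that misses the singular values of $p$ and stays more than $2\epsilon$ away from $B$. Applying $gp^{-1}$ shows that $\sigma(\alpha)$ is null-homotopic in
$$\Omega=O_-\setminus f^{-1}(B).$$
Since $U\subset\Omega$, so is $\theta(\alpha)$. The null-homotopy can be taken to miss the spheres of $S$: cut it along outermost preimage circles and fill these in parallel copies of the spheres.

Now $\Omega\cap N_+\subset U$. Moreover $U$ retracts onto $\Sigma'$, because $\theta r|\Sigma'$ is homotopic to the identity. Apply this retraction to the part of the null-homotopy that lies in $N_+$. It follows that $\theta(\alpha)$ is null-homotopic in $\Omega\cap N_-$.

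By Dehn's lemma and innermost-circle exchanges, the curves $\theta(\alpha)$ bound disjoint embedded discs in $N_-\setminus f^{-1}(B)$. The same argument applies to the meridians of $P_+$ in $N_+$.

A thin regular neighbourhood of $\Sigma'$ and all these discs is a copy of $P$ minus two balls. It contains a copy $\Pi$ of $P^\circ$. Since $\Pi$ misses $f^{-1}(B)$ and $d(f\rho_j,\mu_0)<\epsilon$, we have $x_0\notin\mu_0(\rho_j^{-1}\Pi)$.

Under the orientation hypothesis, orient $S$ as $\partial N_-$. The spheres map to $\Sigma$ with degree zero, so $r|\Sigma'$ has degree $+1$ by (1). Thus $\theta$ preserves boundary orientations, and the embedding of $P^\circ$ preserves orientation. ∎

*Proof of B(1).* Sufficiency is Theorem A. For necessity, identify the limit of $(N_j)$ with the limit of a saturated tower $(M_i)$ with summand set $\mathcal S$. If both are oriented, reverse the orientation of $(N_j)$ if necessary, so that the generators of $\check H^3$ agree.

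Any summand $P$ of a term of either tower can be made the initial term, by pinching that term onto $P$ and discarding the earlier terms. Proposition 3 then embeds $P^\circ$ in a term of the other tower. So the towers belong to the same setting and have the same summand set.

Let $D'\subset N_l$ be admissible and let $P\in\mathcal S$. Choose an admissible $D\subset M_i$ with $\mu_i^{-1}(D)\subset\rho_l^{-1}(\operatorname{int}D')$. By saturation, the preimage of $D$ in some $M_k$ contains a copy of $P^\circ$. Collapse the complement of the interior of this copy to a point $x_0$, obtaining a pinch $M_k\to P$.

Apply Proposition 3 to the tower $P\leftarrow M_k\leftarrow M_{k+1}\leftarrow\cdots$. The resulting $\Pi\subset N_j$ lies over $\operatorname{int}D'$. Thus $P\mid N_j[D']$, and $(N_j)$ is saturated.

Finally, suppose a dense tree system from $\mathcal N$ has limit $\mathcal X(\langle\mathcal N\rangle)$. Its tower is saturated. Its summand set is $\pm\langle\mathcal N\rangle$ and is contained in $\langle\mathcal N\rangle$, so it equals $\langle\mathcal N\rangle$. Apply saturation to an admissible disc inside the part of some $K_F^*$ that belongs to a given half-tree. This gives $(*)$. ∎

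*Proof of B(2).* By uniqueness of prime decomposition [He, Chapter 3], the stated conditions are equivalent to $\langle M\rangle=\pm\langle N\rangle$. Apply B(1). ∎

*Proof of B(3).* Sufficiency is clear. For a tower with limit $X$, we have $\check H^4(X)=\mathbb Z$, and $\check H^2(X)$ with its cup product is the increasing union of the intersection forms of the terms.

Suppose $\mathcal X(\mathcal S)\cong\mathcal X(\mathcal S')$, and match orientations. For $P\in\mathcal S$, the form of $P$ embeds in the form of some $N\in\mathcal S'$. Being unimodular, it splits off orthogonally.

We use Freedman's theorem [FQ, §10.1]: every unimodular form is realized by a closed simply connected 4-manifold, and such manifolds are classified by their form and Kirby–Siebenmann invariant. Let $R$ realize the complementary form. Then $2N$ and $2P\#2R$ have the same form and zero Kirby–Siebenmann invariant. So they are homeomorphic, and $P\in\mathcal S'$. By symmetry, $\mathcal S=\mathcal S'$. ∎

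## 4. Controlled stable classification

In this section $m\ge2$, and manifolds are smooth, compact and oriented. We prove a controlled form of Kreck's stable classification [K]. The techniques are controlled surgery below the middle dimension [FP] and controlled handle trading [Q]. We give the arguments in the form needed here.

A *normal map* is a map $f:V\to A$, together with a stable vector bundle $\xi$ over $A$ and an isomorphism $\nu_V\cong f^*\xi$. Here $\nu_V$ is the stable normal bundle.

Call $f$ *$\delta$-soft* if it has the following lifting property. Let $K$ be a compact metric space of dimension at most $m$, and let $L\subset K$ be closed. Let $a:K\to A$ and $b:L\to V$ satisfy $fb=a|L$. Then $b$ extends to $\bar b:K\to V$ with $d(f\bar b,a)<\delta$.

We need four elementary properties.

* **(S1)** If $f$ is $\delta$-soft and $g$ is $\eta$-soft, with $\eta$ small enough in terms of $f$ and $\delta$, then $fg$ is $2\delta$-soft. Lift twice.
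* **(S2)** Suppose $A=A_1\cup A_2$ with $A_i$ closed, and $f$ is a homeomorphism over $A_1\cap A_2$ and $\delta$-soft over each $A_i$. Then $f$ is $\delta$-soft. Lift first over the intersection.
* **(S3)** Suppose $A$ is Riemannian, $f$ is $\delta$-soft, and $fb$ is only $\eta$-close to $a|L$, with $\eta$ small. Then $b$ extends with error less than $\delta+2\eta$. Extend the short homotopy from $a|L$ to $fb$ over $K$, and then lift. In particular, maps close enough to $f$ are $2\delta$-soft.
* **(S4)** A pinch whose local summands are all $H$ is $\delta$-soft for every $\delta$. Use (S2) with tiny discs around the singular values. Maps $L\to H^\circ$ extend over $K$, because $H^\circ$ is an $(m-1)$-connected manifold.

In the proofs of Lemmas 4 and 6, the target $A$ has a Riemannian metric that is a product near the boundary. We fix a scale $\eta$ far below its convexity radius. A set is *small* if its image in $A$ has diameter at most $C\eta$, where $C$ depends only on the dimensions. The constant $C$ may increase a bounded number of times. A homotopy is small if its tracks are small.

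We use the following general position principle.

**(GP)** Let $W\to A$ be a cobordism of dimension at least $2m+1$. Suppose it has a Morse function ordered by index, and a gradient-like field with small trajectories. Let $Y_k$ be the level just above the critical points of index at most $k$, where $k\le m$. Then any map of a compactum of dimension at most $k$ into $W$ can be moved into $Y_k$ by a small homotopy, fixing the part already in $Y_k$.

To see this, perturb the map off the descending manifolds of the critical points of index at most $k$; these have dimension at most $k$. Also perturb it off the ascending manifolds of the other critical points; these have codimension greater than $k$. Then flow to $Y_k$.

**Lemma 4.** A normal map $f:V\to A$ with $\dim V\ge2m$ is normally bordant, relative to $\partial V$, to a $\delta$-soft map, for any $\delta>0$.

*Proof.* Take a simplicial approximation $f'$ of $f$ for a triangulation of $A$ of mesh less than $\eta$. Let $c$ be the projection of the mapping cylinder of $f'$ to $A$.

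The map $c$ is soft with arbitrarily small error. Indeed, extend a given $b$ to a neighbourhood of $L$. Away from $L$, slide this extension down the cylinder, and then interpolate to $a$ along short geodesics.

Let $Z_k$ be the union of $V$ and the $k$-skeleton of the cylinder. The closed cells are small. A map of a compactum of dimension at most $m$ can be pushed into $Z_m$ cell by cell, fixing the part already there. So $c|Z_m$ is $C\eta$-soft.

We construct traces of normal surgeries
$$V\times I=U_{-1}\subset U_0\subset\dots\subset U_m ,$$
together with homotopy equivalences $Z_k\simeq U_k$, starting from $Z_{-1}=V$. The equivalences will commute with the maps to $A$ up to $C\eta$, and their homotopies will be small.

Given $U_{k-1}$, transport to it the attaching maps of all the $k$-cells. Move them into the interior of its upper boundary by (GP). Perturb them to disjoint embeddings, using $2(k-1)<\dim V$.

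Each of these spheres maps into a convex ball of radius $C\eta$, over which $\xi$ is trivial. This gives a stable framing of its normal bundle. The stable framing comes from an actual framing, because the codimension exceeds $k-1$. Attach thin $k$-handles with these framings, and map them into the same balls. This defines $U_k$.

The space $U_k$ deforms by a small homotopy onto the union of $U_{k-1}$ and the cores. The attaching maps of the cores are joined to the transported attaching maps by small homotopies. The usual equivalence between adjunction spaces uses only a bounded number of the given maps and homotopies. It therefore gives the required equivalence $Z_k\simeq U_k$.

Consequently $U_m\to A$ is $C\eta$-soft. To solve a lifting problem, transport it to $Z_m$, solve it by (S3), transport back, and correct on $L$ by homotopy extension.

The handles of $U_m$ are small and have index at most $m$. By (GP), the map from its upper boundary to $A$ is also $C\eta$-soft. Take $\eta$ small enough. ∎

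**Corollary 5.** Let $f:V\to A$ be a degree one normal map of closed $2m$-manifolds, with $A$ connected. Let $D_1,\dots,D_r\subset A$ be disjoint smooth discs, and let $\delta>0$. Then $f$ is normally bordant to a map that is a diffeomorphism over each $D_i$ and is $\delta$-soft over $A\setminus\bigcup\operatorname{int}D_i$.

*Proof.* Make $V$ connected by surgery. By Hopf's theorem (see [E]), a degree one map between closed connected oriented manifolds of dimension at least 3 is homotopic to one that is a diffeomorphism over a given disc. Use a disc containing all the $D_i$.

Apply Lemma 4 over $A\setminus\bigcup\operatorname{int}D_i$, relative to the boundary. Finally, push the image of the interior slightly off the boundary of the target, using (S3). ∎

**Lemma 6.** For every closed connected $2m$-manifold $A$ and every $\epsilon>0$ there is $\delta>0$ with the following property. Let $f:V\to A$ be a $\delta$-soft normal map, with bundle $\nu_A$, that is normally bordant to $\mathrm{id}_A$. Then there are a smooth manifold $Y$ and pinches $a:Y\to A$ and $b:Y\to V$ such that
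$$d(a,fb)<\epsilon,\qquad \nu_Y\cong(fb)^*\nu_A .$$
All local summands of $a$ and $b$ are $H$, and $b$ is a diffeomorphism away from its singular values.

*Proof.* By uniform continuity we may use a Riemannian metric on $A$. Take $\eta=\delta$. Let $F:W\to A$ be a normal bordism between $V_0=A$ and $V_1=V$. By Lemma 4, assume that $F$ is $\delta$-soft.

In each of $V_0$, $V_1$ and $W$, a small sphere of dimension at most $m-1$ then bounds a small singular disc. To find the disc, contract the image of the sphere in a convex ball and lift. Also, the images of $V_0$ and $V_1$ are $\delta$-dense in $A$.

We need an unknotting observation. Suppose finitely many disjoint embedded $k$-spheres, $k\le m-1$, in a $2m$-manifold bound small singular discs. Then they bound *disjoint small embedded* discs.

Indeed, general position leaves only isolated interior double points, and these occur only when $k=m-1$. Join them to the boundaries by disjoint arcs, each lying in one of the two sheets. Push the other sheet along the arc and over the boundary. Each disc stays near itself and the discs it originally met, so it remains small.

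A sufficiently fine triangulation of $W$ gives a Morse function ordered by index, with $V_0$ at the bottom, and a gradient-like field with small trajectories. We eliminate the indices $k=0,\dots,m-1$ in turn. All critical points of one index are treated simultaneously, so the number of rounds is bounded. Suppose that no index below $k$ occurs.

*Spheres for trading.* For each critical point $p$ of index $k$, take a tiny $k$-disc in $Y_k$ meeting its belt sphere transversely once. Flow the boundary of this disc down to $V_0$. Fill it there by a small $k$-disc that misses all the attaching $(k-1)$-spheres. (For $k=0$, take a point of $V_0$ whose image is near $F(p)$.) Flow the filling back up to $Y_k$.

The two discs form a small $k$-sphere $S_p$. It meets the belt sphere of $p$ transversely once, and it misses the other belt spheres. Since $2k<2m$, we may make the $S_p$ embedded, pairwise disjoint, and disjoint from the attaching spheres of the points of index $k+1$. Then flow them up to $Y_{k+1}$.

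*Births.* These spheres bound small discs in $W$, and hence in $Y_{k+1}$ by (GP). By the observation above, they are unknotted in disjoint small balls $\Delta_p\subset Y_{k+1}$.

In a product region $\Delta_p\times I$ just above $Y_{k+1}$, create a cancelling pair $p',p''$ of indices $k+1,k+2$, with $p'$ attached along $S_p$ [Mi, §8]. A trajectory crosses at most one of these regions, so trajectories remain small.

*Cancellations.* No trajectory joins an old point of index $k+1$ to any $p'$. We can therefore rearrange the function, keeping the field, so that a bottom part $W'$ contains exactly the points $p$ and $p'$ [Mi, §4]. Exactly one trajectory joins $p$ to $p'$, and it is transverse. No trajectory joins different pairs.

For each pair, consider the closure of the union of the trajectories in $W'$ that begin or end at that pair. These compact sets are disjoint and small. Choose disjoint small neighbourhoods of them that are unions of trajectories in $W'$.

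The cancellation theorem [Mi, Theorem 5.4] changes the field only near the connecting trajectory. So each pair can be cancelled within its own neighbourhood, and trajectories remain small. This eliminates index $k$ at the cost of new points of index $k+2\le m+1$.

After finishing these rounds, turn $W$ upside down and repeat them. Only the indices $m$ and $m+1$ remain. Let $Y$ be the level between them.

For $i=0,1$, the manifold $Y$ arises from $V_i$ by surgery on disjoint small $(m-1)$-spheres. By the observation above, these are unknotted in disjoint small balls. Each surgery replaces its ball by a punctured sphere bundle $E^\circ$, associated with a vector bundle $\zeta$ of rank $m+1$ over $S^m$.

Since $E^\circ$ is small, $F|E^\circ$ is null-homotopic. Hence $E^\circ$ is stably parallelizable. Restricting to a section shows that $\zeta$ is stably trivial. Its rank is $m+1$, so it is trivial, and $E=H$.

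Map each $E^\circ$ onto its ball by collapsing the complement of a collar. Elsewhere use the flow. This gives the pinches $a$ and $b$. Both $a$ and $fb$ are $C\delta$-close to $F|Y$, and hence homotopic to it. The conclusions follow for small $\delta$. ∎

## 5. Proof of Theorem C

We cancel the normal invariant of a map by a second map that is controlled at a much finer scale, and we repeat this indefinitely. The idea is inspired by the construction of exotic homology manifolds in [BFMW], although no result of that paper is used.

Replacing $M$ and $N$ by multiples changes neither their classes nor their trees. So in C(1) we may assume that each is oriented homotopy equivalent to a smooth member of the other's class. The next lemma then also holds with $M$ and $N$ interchanged.

**Lemma 7.** Let $A\in\langle M\rangle$ be smooth, with any compatible metric, and let $\epsilon>0$. There is $\delta>0$ with the following property.

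Let $f:B\to A$ be a $\delta$-soft degree one normal map of closed connected smooth manifolds, and let $Q\subset B$ be finite. Then there is a pinch $\beta:B^+\to B$, with $B^+$ smooth, which inserts the local summand $N$ at each point of $Q$ and satisfies the following.

For every compatible metric on $B^+$ and every $\delta'>0$, there are

* a smooth manifold $A^+\in\langle M\rangle$,
* a pinch $\alpha:A^+\to A$,
* a $\delta'$-soft degree one normal map $g:A^+\to B^+$,

such that $d(\alpha,f\beta g)<\epsilon$.

*Proof.* Choose $\delta$ so that $2\delta$ satisfies Lemma 6 for $A$ and $\epsilon/4$. Choose disjoint smooth discs $D_q$ around the points $q\in Q$, with $\operatorname{diam}f(D_q)<\epsilon/4$. Put $B_0=B\setminus\bigcup\operatorname{int}D_q$.

Form $B^+$ by gluing copies of $N^\circ$ to $B_0$. Let $\beta$ be the identity on $B_0$, and let it pinch the $q$-th copy onto $D_q$. Now let the metric on $B^+$ and $\delta'$ be given.

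*Inverting the normal invariant.* Let $\xi$ be the bundle of $f$. By the Pontryagin–Thom construction, bordism classes of normal maps to $(A,\xi)$ form the homotopy groups of the Thom spectrum of $\xi$.

Since $f$ has degree one, uniqueness of the Spivak fibration [W2, Theorem 3.5] gives a stable fibre homotopy equivalence $\lambda:\xi\to\nu_A$ that carries the class of $f$ to the class of $\mathrm{id}_A$. Its pullback
$$f^*\lambda:\nu_B\to f^*\nu_A$$
carries the class of $\mathrm{id}_B$ to the class of some normal map $g_0:V\to B$ with bundle $f^*\nu_A$. By naturality, $fg_0$ is normally bordant to $\mathrm{id}_A$. In particular $g_0$ has degree one.

*The part over $B_0$.* By Corollary 5, make $g_0$ a diffeomorphism over the $D_q$ and as soft as we like over $B_0$. By (S2) and (S1), we may assume that $fg_0$ is $2\delta$-soft. Lemma 6 gives pinches $a:Y\to A$ and $b:Y\to V$ with $d(a,fg_0b)<\epsilon/4$.

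Compose $b$ with a diffeomorphism, isotopic to the identity and supported near the discs $g_0^{-1}(D_q)$, that moves its singular values off these discs. Put $g_1=g_0b$. Then
$$d(a,fg_1)<\epsilon/2 .$$
The map $g_1:Y\to B$ is normal and is a diffeomorphism over the $D_q$. By (S4) and (S1), it is as soft as we like over $B_0$. Also $Y\in\langle M\rangle$, because $Y$ is a sum of $A$ and copies of $H$.

*The new summands.* Let $\varphi:M'\to N$ be an oriented homotopy equivalence with $M'\in\langle M\rangle$ smooth. It is a normal map, for the pullback of $\nu_{M'}$ under a homotopy inverse. By Corollary 5 it is normally bordant to a map $\varphi_1:M''\to N$ that is a diffeomorphism over a disc and as soft as we like over $N^\circ$. A sufficiently soft map is $m$-connected.

Kreck's theorem [K, Theorem C] says that closed $2m$-manifolds with bordant $m$-connected normal maps become diffeomorphic, preserving orientation, after adding copies of $H$ to each. Hence $M''\#kH\cong M'\#lH$ for some $k,l$, and so $M''\in\langle M\rangle$.

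*Gluing.* Replace each disc $g_1^{-1}(D_q)\subset Y$ by $(M'')^\circ$, with the gluing induced from that of $B^+$. Call the result $A^+$. It lies in $\langle M\rangle$.

The maps $g_1$ and $\varphi_1$ combine to a degree one map $g:A^+\to B^+$. They are diffeomorphisms over the gluing spheres, so their bundles also glue, and $g$ is normal. By (S2), $g$ is $\delta'$-soft if the pieces were chosen soft enough.

Let $\gamma:A^+\to Y$ pinch each new piece onto the disc it replaced, and put $\alpha=a\gamma$. The maps $g_1\gamma$ and $\beta g$ agree outside the new pieces. Both send the $q$-th piece into $D_q$. Hence
$$d(\alpha,f\beta g)<\epsilon/2+\epsilon/4<\epsilon .\qquad∎$$

*Proof of C(1).* Start with $Z_0=Z_1'=S^{2m}$ and $f_0=\mathrm{id}$. Inductively, suppose we have a degree one normal map $f_k:Z'_{k+1}\to Z_k$ that is soft enough for Lemma 7 with $\epsilon=2^{-k}$. Manifolds with even index will lie in $\langle M\rangle$, and those with odd index in $\langle N\rangle$. For $k\ge1$ we also have a pinch $\alpha_{k-1}:Z'_{k+1}\to Z_{k-1}$.

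Choose a finite set $Q\subset Z'_{k+1}$, such that $\alpha_{k-1}(Q)$ is $2^{-k}$-dense when $k\ge1$. Apply Lemma 7, interchanging $M$ and $N$ when $k$ is odd. It first gives a pinch $\beta_{k+1}:Z_{k+1}\to Z'_{k+1}$. Put
$$u_k=f_k\beta_{k+1},\qquad p_{k-1}=\alpha_{k-1}\beta_{k+1}\quad(\text{the latter for }k\ge1).$$
Give $Z_{k+1}$ a metric for which these maps are 1-Lipschitz.

Only now choose $\delta'$, small enough for the next application of Lemma 7, with target $Z_{k+1}$ and $\epsilon=2^{-k-1}$. We obtain a pinch $\alpha_k:Z'_{k+2}\to Z_k$ and a $\delta'$-soft degree one normal map $f_{k+1}:Z'_{k+2}\to Z_{k+1}$, with $d(\alpha_k,u_kf_{k+1})<2^{-k}$. This continues the induction.

Composing the last inequality with $\beta_{k+2}$ gives $d(p_k,u_ku_{k+1})<2^{-k}$. By Lemma 1, the towers $(Z_{2k},p_{2k})$ and $(Z_{2k+1},p_{2k+1})$ have homeomorphic limits.

The terms of the even tower lie in $\langle M\rangle$. Over any admissible disc, every sufficiently late stage inserts a further summand $M$, by the density of the sets $Q$. So this tower is saturated, with summand set $\langle M\rangle$. Likewise the odd tower is saturated, with summand set $\langle N\rangle$. By Theorem A, $\mathcal X(M)\cong\mathcal X(N)$. ∎

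*Proof of C(2).* Identify the two limits, and orient $N$ so that the generators of $\check H^{2m}$ agree. Approximating the projection to $M$ gives a degree one map $f:lN\to M$ for some $l$. By Poincaré duality,
$$H_m(lN;\mathbb Z)=J\oplus\ker f_* ,$$
where the splitting is orthogonal, both summands are unimodular, and $f_*|J$ is an isomorphism.

By Wall's classification of highly connected manifolds [W1], this splitting is realized by a boundary connected sum decomposition of $(lN)^\circ$. Both pieces are smooth, have the homotopy types of wedges of $m$-spheres, and are bounded by homotopy spheres. These boundaries are homeomorphic to $S^{2m-1}$, so topologically $lN=M'\#R$, where $M'$ corresponds to $J$.

The restriction of $f$ to the second piece is zero on $H_m=\pi_m$, so it is null-homotopic. Hence $f$ factors up to homotopy through a degree one map $M'\to M$. This map is a homology isomorphism of simply connected manifolds, and thus a homotopy equivalence.

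The group of homotopy $(2m-1)$-spheres is finite, by Kervaire and Milnor. So some $kM'$ is smoothable. Since $kM'\in\langle N\rangle$, we get $M\preceq N$. Symmetrically, $N\preceq M$. ∎

*Proof of C(3).* Put $n=2m\ge6$. The K3 surface is almost parallelizable. So the collapse $K3\to S^4$ is a degree one normal map, whose bundle has $p_1\ne0$.

Take the product of this map with $S^{n-4}$. Its simply connected surgery obstruction vanishes, because it is the boundary of the product with $D^{n-3}$. Surgery therefore gives a smooth manifold $N_0\simeq S^4\times S^{n-4}$ with $p_1(N_0)\neq0$ rationally. Put
$$M=(S^4\times S^{n-4})\#H,\qquad N=N_0\#H .$$
By C(1), $\mathcal X(M)\cong\mathcal X(N)$.

If $N$ lay in $\pm\langle M\rangle$, then the interior of $N^\circ$ would be homeomorphic to an open subset of a stably parallelizable manifold $kM$. But $H^4(N;\mathbb Q)\to H^4(N^\circ;\mathbb Q)$ is injective, so this would contradict Novikov's topological invariance of rational Pontryagin classes. ∎

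For $n=8$ this shows that $\mathcal X(S^4\times S^4)$ is also the tree of a manifold with nonzero rational first Pontryagin class.
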